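\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\title{\sc Exact tensor-to-scalar ratio for holographic cosmology from
dimensional reduction of $\cN=4$ SYM, and a bound for other superconformal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bernardo and Nastase obtained a top-down holographic cosmology by reducing $\cN=4$ SYM over the time
direction. They found that it fails in perturbation theory, and left open whether strong coupling, or
another parent theory, could match observations. We show that supersymmetry fixes the tensor-to-scalar
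ratio of their model to be exactly $r=16/3$, at every coupling, every $N$ and every scale. The model is
therefore excluded nonperturbatively. For any superconformal parent with eight supercharges in $D=4,5,6$
dimensions, we derive a sharp inequality between the spin 0 and spin 2 spectral densities of the reduced
energy-momentum tensor. In the planar limit, with no massless pole or Einstein-Hilbert contact term, it gives
$r\geq 16(D-3)^2/(D-1)^2\geq 16/9$. The results agree with published two-loop and supergravity calculations.
\end{abstract}

\newpage

\section{Introduction}

In holographic cosmology, the wavefunction of the Universe is identified with the partition function of a
3 dimensional field theory \cite{Maldacena}. McFadden and Skenderis \cite{MS1,MS2} turned this into a method
of calculation. The scalar and tensor power spectra are obtained, after an analytic continuation, from the
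two form factors in the correlator $\langle T_{ij}T_{kl}\rangle$ of an ordinary gauge theory.

Most later work has been phenomenological. For super-renormalizable theories with generalized conformal
structure, the correlator is known to two loops \cite{Afshordi1,CDS}, and it depends on how the scalars couple
to curvature \cite{KN}. The resulting scalar spectrum fits Planck \cite{Afshordi1,Afshordi2} and more recent
data \cite{Cheslog}, and the models selected in \cite{Afshordi1} have about $10^4$ nearly conformal scalars.
A minimally supersymmetric version was considered in \cite{Nastase}. Lattice methods have been developed for
scalar models \cite{lattice}, with the aim of going beyond perturbation theory.

A top-down model was proposed by Bernardo and Nastase \cite{BN}. They started from $\cN=4$ SYM with a
time-dependent coupling, dual to a cosmological deformation of $AdS_5\times S^5$ \cite{Awad}, and argued that
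the integral over time reduces it to 3 dimensional maximal SYM. This theory has too few scalars for the
perturbative fit. They suggested two ways out: the model might match the data at larger coupling, which they
expected would need a lattice calculation, or the reduction might work for a different dual pair.

Here we settle the first question, and the second for parents with extended supersymmetry, under assumptions
that are spelled out below. The useful observable is the tensor-to-scalar ratio $r$, which is measured to be
below $0.036$ at 95\% confidence \cite{BK}, and below $0.033$ in a recent analysis with a free tensor tilt
\cite{Nemtinova}. For the model of \cite{BN} we find
\be
r=\frac{16}{3}\qquad\text{for all $g_{YM}$, $N$ and momenta.}
\ee
For a $D$ dimensional superconformal parent with eight supercharges we find
$r\geq 16(D-3)^2/(D-1)^2$, with equality for free hypermultiplets. Without supersymmetry we obtain
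$r\geq 96/47$ for a large class of gauge theories, but only at weak coupling.

The ingredients are standard. Supercurrent multiplets have the field content of massive spin 2 multiplets
\cite{Sohnius,BdRdW,HST}, and a massive multiplet is a Clifford module times a ``superspin'' space \cite{FSZ}.
Supersymmetry relations between supercurrent form factors were studied for 4 dimensional $\cN=1$ theories in
\cite{Argurio}, and the multiplet of 3 dimensional maximal SYM is described from the supergravity side in
\cite{BBG}. The values of $r$ at zero coupling and in the supergravity limit can be read off from
\cite{Afshordi1} and \cite{MS1,KST,KS}. What is new, to our knowledge, is the result at all couplings, and the
inequality for eight supercharges. The reason for the exact result is that the two-point functions of the
multiplet keep the rotation symmetry of the parent, even though the reduced theory does not.

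Section 2 reviews the holographic formulas and the spectral representation. In section 3 we derive $r$ for
reduced $\cN=4$ SYM, and then vary its couplings to curvature. Section 4 treats other parent theories, and
section 5 contains our conclusions. In the Appendix we compare with known results at weak and strong coupling.

\section{Holographic power spectra and spectral densities}

We use the dictionary of \cite{MS1,MS2}, as does \cite{BN}. The parity-even part of the Euclidean correlator is
\be
\langle T_{ij}(q)T_{kl}(-q)\rangle=A(q)\,\Pi_{ijkl}+B(q)\,\pi_{ij}\pi_{kl}\;,
\ee
with $\pi_{ij}=\delta_{ij}-q_iq_j/q^2$ and $\Pi_{ijkl}=\pi_{i(k}\pi_{l)j}-\frac12\pi_{ij}\pi_{kl}$.
The power spectra are
\be
\Delta_S^2=-\frac{q^3}{16\pi^2\,{\rm Im}\,B}\;,\qquad
\Delta_T^2=-\frac{2q^3}{\pi^2\,{\rm Im}\,A}\;,\qquad
r\equiv\frac{\Delta_T^2}{\Delta_S^2}=32\,\frac{{\rm Im}\,B}{{\rm Im}\,A}\;,\label{holo}
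\ee
where $A$ and $B$ are first continued by $q\to-iq$, $N\to-iN$. In a planar theory with generalized conformal
structure, each form factor is $N^2q^3$ times a function of $g^2_{\rm eff}=g_{3d}^2N/q$. The continuation leaves
$g^2_{\rm eff}$ fixed, so it just multiplies $A$ and $B$ by $-i$. At any value of $g_{\rm eff}^2$ one then has
\cite{Afshordi2}
\be
\Delta_S^2=\frac{q^3}{16\pi^2B(q)}\;,\qquad \Delta_T^2=\frac{2q^3}{\pi^2A(q)}\;,\qquad
r=32\,\frac{B(q)}{A(q)}\;.\label{planar}
\ee
The tilts are $n_S-1=d\ln\Delta_S^2/d\ln q$ and $n_T=d\ln\Delta_T^2/d\ln q$.

The form factors in (\ref{planar}) are those of the field theory \emph{before} the continuation, which is
unitary. To use this, we rotate one of its three directions to a Minkowski time $x^0$. For local operators
$\cO,\cO'$ and momentum $p=(\sqrt s,0,0)$ with $s>0$, define
\be
2\pi\,\rho(\cO,\cO')=\int d^3x\,e^{i\sqrt s\,x^0}\langle0|\cO^\dagger(x)\cO'(0)|0\rangle\;.
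\ee
This is the inner product of the states of momentum $p$ created by $\cO$ and $\cO'$, so it is a positive
semidefinite Hermitian form.\footnote{Strictly, for a finite set of operators $\rho$ is a matrix-valued measure
in $s$. The arguments below apply to its density with respect to its trace, so they also cover isolated massive
particles.} The spin 2 and spin 0 spectral densities \cite{CFL} are
\be
\rho_A=2\rho(T_{12},T_{12})\;,\qquad \rho_B=\frac14\rho(\Theta,\Theta)\;,\qquad \Theta=T_{11}+T_{22}\;.
\label{rhoAB}
\ee

In a super-renormalizable theory, $A$ and $B$ grow like $q^3$. With no cosmological constant term they are
$O(q^2)$ at small $q$. The K\"all\'en-Lehmann representation is then
\be
A=c_Aq^2+q^4\int_{0^+}^\infty\frac{ds\,\rho_A(s)}{s^2(s+q^2)}\;,\qquad
B=c_Bq^2+q^4\int_{0^+}^\infty\frac{ds\,\rho_B(s)}{s^2(s+q^2)}\;.\label{KL}
\ee
The two constants contribute to the correlator as
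\be
c_A\,q^2\Big(\Pi_{ijkl}-\frac12\pi_{ij}\pi_{kl}\Big)+\frac12(c_A+2c_B)\,q^2\pi_{ij}\pi_{kl}\;.
\ee
The first term is a polynomial in $q_i$, and it is shifted by the counterterm $\int\sqrt h\,R$. The second is a
massless scalar pole, as for a Goldstone boson. In a vacuum without such a pole we have $c_A+2c_B=0$, and we can
choose the counterterm so that
\be
c_A=c_B=0\;.\label{minimal}
\ee
We will see that for reduced $\cN=4$ SYM this choice is forced by supersymmetry.

\section{Exact result for the dimensional reduction of $\cN=4$ SYM}

In \cite{BN}, the scale factor of the boundary metric is removed by a Weyl transformation. This leaves Euclidean
$\cN=4$ SYM in flat space, with a coupling $g_{YM}(t)$. The fields are then taken to be independent of $t$,
which gives 3 dimensional maximal SYM with
\be
\frac{1}{g_{3d}^2}=\int\frac{dt}{g_{YM}^2(t)}\;.
\ee
We take this reduced theory as the definition of the model. The value of $g_{3d}$ will not matter.

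There are seven scalars, namely $X^1,\dots,X^6$ and $X^7=A_t$. Let $\cO^{IJ}=2\,{\rm Tr}(X^IX^J)/g_{3d}^2$.
A curvature coupling $\frac12\int\sqrt h\,R\,\xi_{IJ}\cO^{IJ}$ gives the energy-momentum tensor
\be
T_{ij}(\xi)=T_{ij}(0)+(\delta_{ij}\partial^2-\partial_i\partial_j)\,\xi_{IJ}\cO^{IJ}\;.\label{improve}
\ee
The matrix $\xi$ is not written in \cite{BN}, but the construction determines it. Weyl invariance in 4 dimensions
requires the conformal value $1/6$ for the six original scalars, and the curvature of
$dt^2+h_{ij}(x)dx^idx^j$ is that of $h_{ij}$. Gauge invariance allows no such term for $A_t$. Thus
\be
\xi=\xi_0\equiv{\rm diag}\Big(\frac16,\frac16,\frac16,\frac16,\frac16,\frac16,0\Big)\;.\label{xi0}
\ee
In other words, $T_{ij}$ consists of components of the traceless 4 dimensional tensor, and its
3 dimensional trace is $-T_{tt}$.

It costs nothing to treat a general superconformal parent in $D$ dimensions, reduced along $x^3,\dots,x^{D-1}$.
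The present case is $D=4$, $x^3=t$. We assume that the reduced theory exists as a supersymmetric quantum field
theory, in the following sense.
\begin{itemize}
\item[(i)] It is unitary and Poincar\'e invariant in 3 dimensions, and its vacuum is annihilated by all the
Poincar\'e supercharges of the parent.
\item[(ii)] The operators of the parent's stress tensor multiplet obey their usual supersymmetry
transformations, conservation laws and trace conditions, with derivatives along the reduced directions set to
zero.
\end{itemize}
Classically (ii) is automatic, since solutions of the reduced theory are solutions of the parent. In the quantum
theory it says that renormalization preserves the multiplet. The same assumptions describe the parent on a torus
$T^{D-3}$ of any size, with constant couplings and periodic boundary conditions, if the operators are integrated
over the torus. In that case all the Kaluza-Klein modes are included, and no Lagrangian is needed.

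Fix the $D$ dimensional momentum $p=(\sqrt s,0,\dots,0)$. Let $\cM$ be the complex vector space spanned by the
components of the multiplet at momentum $p$, modulo the conservation and trace conditions. We write
\be
n=D-1\;,\qquad a,b,\ldots=1,\dots,n\;.
\ee
The energy-momentum tensor contributes to $\cM$ the symmetric traceless components $T_{ab}$, and a conserved
current contributes its components $j_a$. The $2k$ Hermitian supercharges act on $\cM$ by graded commutators,
and in a suitable basis
\be
\{Q_\alpha,Q_\beta\}=2\sqrt s\,\delta_{\alpha\beta}\quad\text{on }\cM\;.\label{cliff}
\ee
Central charges do not appear, because they commute with these operators. By (ii), the space $\cM$ and the
matrices $Q_\alpha$ are \emph{the same as in the unreduced theory}. In particular, the rotation group $Spin(n)$
of the parent acts on $\cM$ and rotates the $Q_\alpha$ among themselves. We do not assume that it is a symmetry
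of the reduced theory.

The Clifford algebra (\ref{cliff}) has a unique irreducible module $\cS$. It has dimension $2^k$, and a positive
inner product $\langle\,,\rangle_\cS$ for which the $Q_\alpha$ are Hermitian. Hence
\be
\cM=\cS\otimes U\;,\label{factor}
\ee
with $Q_\alpha$ acting on the first factor, and every operator commuting with the $Q_\alpha$ acts on $U$ alone.
This is also a factorization of representations of $Spin(n)$. Indeed, a rotation of the $Q_\alpha$ is implemented
unitarily on $\cS$ by the exponential of a bilinear in $Q_\alpha$. The quotient of the action on $\cM$ by this
one commutes with the $Q_\alpha$, so it is an action on $U$. The same holds for a semisimple R-symmetry group.

The dynamics enters only through the form $\rho$ on $\cM$. By (i) we have
$Q_\alpha\cO|0\rangle=[Q_\alpha,\cO\}|0\rangle$, and Hermiticity of $Q_\alpha$ gives
\be
\rho(Q_\alpha\cO,\cO')=\rho(\cO,Q_\alpha\cO')\;.\label{ward}
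\ee
Choose any inner product on $U$, and write $\rho(x,y)=\langle x,Ky\rangle$ using the product inner product on
$\cS\otimes U$. Equation (\ref{ward}) says that $K$ commutes with every $Q_\alpha$, so $K$ acts on $U$ alone.
Therefore
\be
\rho=\langle\,,\rangle_\cS\otimes w\;,\qquad
\text{$w$ a positive semidefinite Hermitian form on $U$.}\label{key}
\ee

For $\cN=4$ SYM there are 16 supercharges, so $\dim\cS=256$. The multiplet has $128+128$ components
\cite{BdRdW,HST}. Its bosons are 42 scalars, 15 conserved currents, 6 antisymmetric tensors and $T_{ab}$,
and $42+15\cdot3+6\cdot6+5=128$. So $U$ is one dimensional, and $Spin(n)$ acts trivially on it. It follows that
\emph{all the spectral densities of the multiplet are fixed by one function of $s$, and $\rho$ is invariant
under the full $Spin(n)$.}

Since the $T_{ab}$ form an irreducible representation, this invariance implies
\be
\rho(T_{ab},T_{cd})=\rho_A\Big[\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})
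-\frac1n\delta_{ab}\delta_{cd}\Big]\;,
\ee
where the normalization is fixed by (\ref{rhoAB}). Then $\rho(\Theta,\Theta)=(2-4/n)\rho_A$, that is
\be
\rho_B=\Big(\frac12-\frac1n\Big)\rho_A=\frac{D-3}{2(D-1)}\,\rho_A\;.\label{exactrho}
\ee
For $D=4$ we get $\rho_B=\rho_A/6$. No choice of counterterms enters this relation.

We next include the contact terms. We renormalize supersymmetrically, so that the Ward identities following from
(i) and (ii) hold for the two-point functions at coincident points as well. At a Euclidean momentum $q\neq0$ the
supercharges still generate a nondegenerate complex Clifford algebra, and the 256 dimensional space $\cM_q$ is
still irreducible. The two-point function is a linear map from $\cM_q$ to the dual of $\cM_{-q}$ that intertwines
the supercharges. By Schur's lemma, the space of such maps is at most one dimensional. The group $Spin(n)$ fixing
$q$ acts on this space, and acts trivially because it is semisimple. So the Euclidean correlator is
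$Spin(n)$ invariant too, and the calculation leading to (\ref{exactrho}) gives, for $D=4$,
\be
B(q)=\frac16A(q)\;.\label{BA}
\ee
In particular $c_B=c_A/6$. If there is no massless pole, then also $c_A+2c_B=0$, and (\ref{minimal}) follows.
Conversely, (\ref{minimal}) and (\ref{exactrho}) give (\ref{BA}) directly.

Equation (\ref{BA}) is an identity in $q$, $N$ and $g_{3d}$ with a real constant coefficient. It therefore
survives the continuation in (\ref{holo}), and the planar limit is not needed. We obtain our main result,
\be
\boxed{\;r=\frac{16}{3}\;,\qquad n_T=n_S-1\;.}\label{main}
\ee
This is about 150 times the observational limit. No value of the coupling, and no choice of gauge group or of
the profile $g_{YM}(t)$, brings the reduced model into agreement with the data.

\subsection{Changing the couplings to curvature}

One might try to rescue the model by giving up (\ref{xi0}). In this subsection we work in an $SO(7)$ invariant
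vacuum without massless poles, and we use (\ref{planar}) and (\ref{minimal}). Split
$\xi=\frac17(\tr\xi)\mathbf 1+\hat\xi$, with $\hat\xi$ traceless. The operator
$\hat\xi\cdot\cO=\hat\xi_{IJ}\cO^{IJ}$ lies in the ${\bf 27}$ of $SO(7)$, so
\be
\langle\hat\xi\cdot\cO(q)\;\hat\xi\cdot\cO(-q)\rangle=G(q)\,\tr\hat\xi^2\;,\qquad
G(q)=\int\frac{ds\,\rho_G(s)}{s+q^2}\;.
\ee
The ${\bf 27}$ does not mix with singlets, and the improvement term in (\ref{improve}) is proportional to
$q^2\pi_{ij}$. Thus $\rho_A$ is independent of $\xi$, and
\be
\rho_B(\xi)=\rho_{\rm sing}(\tr\xi)+s^2\rho_G\,\tr\hat\xi^2\;,\qquad\rho_{\rm sing}\geq0\;.\label{split}
\ee

The ${\bf 27}$ contains the ${\bf 20'}$ of $SO(6)$, which is the lowest component of the stress tensor
multiplet. Since $\dim U=1$ in (\ref{key}), the ratio $s^2\rho_G/\rho_A$ is fixed by the transformation rules of
the multiplet. These do not contain the coupling, so we can evaluate the ratio in the free theory. There, per
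generator of the gauge group, $G=1/(4q)$ and $A=q^3/16$, see (\ref{oneloop}). Hence at any coupling
\be
s^2\rho_G=4\rho_A\;,\qquad A=\frac14q^4G\;.\label{AG}
\ee
Now $\tr\xi_0=1$ and $\tr\hat\xi_0^2=\frac16-\frac17=\frac1{42}$. Comparing (\ref{split}) with
(\ref{exactrho}), we find
\be
\rho_{\rm sing}(1)=\Big(\frac16-\frac4{42}\Big)\rho_A=\frac1{14}\rho_A\;.
\ee
Substituting back in (\ref{split}), we obtain, again at any coupling,
\begin{align}
r&=\frac{16}{7}+128\tr\hat\xi^2=128\tr\xi^2-16&&\text{if }\tr\xi=1\;,\label{family}\\
r&\geq128\tr\hat\xi^2&&\text{for any }\xi\;.\label{anyxi}
\end{align}
So the whole 27-parameter family with $\tr\xi=1$ has $r\geq16/7$. If instead we replace $1/6$ in (\ref{xi0}) by
an arbitrary number $\xi_4$, then (\ref{anyxi}) gives $r\geq768\,\xi_4^2/7$, which excludes all $|\xi_4|>0.019$.

Returning to $\xi=\xi_0$, equation (\ref{AG}) expresses both spectra through one scalar correlator,
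\be
\Delta_S^2=\frac{3}{2\pi^2\,q\,G(q)}\;,\qquad\Delta_T^2=\frac{8}{\pi^2\,q\,G(q)}\;.
\ee
At weak coupling $G\propto q^{-1}$, so $n_S\to1$. In the D2-brane regime $A\propto q^{10/3}$ \cite{KST}, so
$n_S\to2/3$. The tilt thus passes through the observed value at some intermediate coupling, and its value at one
scale could not have excluded the model.

Finally, one could break supersymmetry and 4 dimensional Weyl invariance by adding an Einstein-Hilbert term by
hand, with $c_A=-2c_B=c$. Let $F=q^2G/4$ and $\gamma=d\ln F/d\ln q$. Then $A=q^2(F+c)$ and $B=q^2(F-3c)/6$,
so $2-n_S=\gamma F/(F-3c)$. Eliminating $c$,
\be
r=\frac{16\gamma}{4(2-n_S)-\gamma}\;.
\ee
For $n_S\simeq0.97$ the limit on $r$ would require $\gamma<0.01$, so $G$ would have to imitate a massless pole
on CMB scales. The actual values are $\gamma=1$ at weak coupling and $\gamma=4/3$ at strong coupling, so this
term does not help in either regime.

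\section{Other top-down models}

We now change the parent theory, keeping assumptions (i) and (ii). From the classification of stress tensor
multiplets \cite{CDI} we need the following facts. The 6 dimensional $(2,0)$ multiplet has $128+128$ components,
and the 4 dimensional $\cN=3$ multiplet has $64+64$. With eight supercharges in $D=4,5,6$, the multiplet contains
only singlets, doublets and triplets of $SU(2)_R$, and its only triplet is the conserved $SU(2)_R$ current.

For the $(2,0)$ theory $\dim U=1$, so (\ref{exactrho}) holds with $D=6$, and $\rho_B=\frac3{10}\rho_A$.

For $\cN=3$ we have $\dim\cS=64$ and $\dim U=2$. The highest spin in $\cS$ is $3/2$, while $\cM$ contains spin 2,
so $U$ has spin $1/2$. Rotations in the $(12)$ plane are true symmetries, which gives $w=w_0+w_1\sigma_3$.
A rotation by $\pi$ about the first axis reverses $\sigma_3$, and maps $T_{12}$ and $\Theta$ to themselves up to
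sign. So $w_1$ drops out of (\ref{rhoAB}). The term with $w_0$ is $Spin(3)$ invariant, and we again get
$\rho_B=\rho_A/6$.

For eight supercharges, $\cS$ is the massive vector multiplet. In $D=6$ it decomposes under
$Spin(5)\times SU(2)_R$ as
\be
\cS=({\bf 5},{\bf 1})\oplus({\bf 1},{\bf 3})\oplus({\bf 4},{\bf 2})\;.
\ee
For $D=4,5$ we restrict to $Spin(n)\subset Spin(5)$, and the ${\bf 5}$ becomes the vector $V$ plus $5-n$
singlets. The space $U$ must be an $SU(2)_R$ singlet, since otherwise $({\bf 1},{\bf 3})\otimes U$ would contain
a representation larger than the triplet. The triplet part of $\cM$ is then $({\bf 1},{\bf 3})\otimes U$, and
it must be the current $j_a$. Therefore $U=V$.

Let $e_a$ be the standard orthonormal basis of $V\subset\cS$, and $u_a$ the standard basis of $U$. By
(\ref{key}), the matrix $w_{ab}=w(u_a,u_b)$ is, up to a positive factor, the spectral density $\rho(j_a,j_b)$ of
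any one of the three $SU(2)_R$ currents. Rotations in the $(12)$ plane give $w_{11}=w_{22}$.

The $SU(2)_R$ singlets in $\cM$ consist of $V\otimes V$ and $5-n$ copies of $V$. The symmetric traceless
representation occurs there exactly once. So, after a rescaling of all the $u_a$ by one constant,
\be
T_{ab}=\frac12(e_a\otimes u_b+e_b\otimes u_a)-\frac1n\delta_{ab}\sum_ce_c\otimes u_c\;.
\ee
In particular,
\be
\Theta=\Big(1-\frac2n\Big)(e_1\otimes u_1+e_2\otimes u_2)-\frac2n\sum_{m=3}^ne_m\otimes u_m\;.
\ee
Terms with different $e_a$ are orthogonal for the form (\ref{key}), whatever $w$ is. Then (\ref{rhoAB}) gives
\be
\rho_A=w_{11}\;,\qquad
\rho_B=\frac12\Big(1-\frac2n\Big)^2w_{11}+\frac1{n^2}\sum_{m=3}^nw_{mm}\;.\label{sumrule}
\ee
For isotropic $w$ this reduces to (\ref{exactrho}), as it should. In general $w_{mm}\geq0$, so
\be
\boxed{\;\rho_B(s)\geq\frac12\Big(\frac{D-3}{D-1}\Big)^2\rho_A(s)\quad\text{for all }s>0\;.}\label{bound}
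\ee
Equality holds exactly when the components of the $SU(2)_R$ current along the reduced directions create no
states of mass $\sqrt s$. For a free hypermultiplet, $j_m$ is bilinear in the scalars with one derivative
$\partial_m$, so it vanishes after dimensional reduction. The bound is therefore sharp for each $D$.

The kernel in (\ref{KL}) is positive. So whenever (\ref{planar}), (\ref{KL}) and (\ref{minimal}) apply, the
spectral relations pass to the power spectra, and at every coupling we have
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
parent theory&$\rho_B/\rho_A$&$r$\\\hline
$D=4$, $\cN=4$ or $\cN=3$&$1/6$&$16/3$\\
$D=6$, $\cN=(2,0)$&$3/10$&$48/5$\\
$D=4$, $\cN=2$&$\geq1/18$&$\geq16/9$\\
$D=5$, $\cN=1$&$\geq1/8$&$\geq4$\\
$D=6$, $\cN=(1,0)$&$\geq9/50$&$\geq144/25$
\end{tabular}
\end{center}
The smallest entry is about 50 times the observational limit. The table is independent of the number of fields.
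For instance, an $\cN=2$ orbifold of $\cN=4$ SYM can have arbitrarily many scalars, and it still has
$r\geq16/9$.

If (\ref{minimal}) is dropped, a weaker statement remains. The constants $c_A,c_B$ disappear from the
$q$ derivatives of $A/q^2$ and $B/q^2$, and $q^2/(s+q^2)$ increases with $q$. Writing $r_0$ for the number in
the last column of the table, we get $32\,\partial_q(B/q^2)\geq r_0\,\partial_q(A/q^2)\geq0$. For positive power
spectra this reads
\be
(2-n_S)\,r\geq r_0\,(1-n_T)\geq0\;.\label{schemefree}
\ee
Thus in any supersymmetric vacuum, and with any Einstein-Hilbert term, the observed $n_S$ and $r$ would force
$0.97<n_T\leq1$. A nearly scale invariant tensor spectrum is impossible.

\subsection{Less supersymmetry}

With four supercharges the argument gives no bound. In that case $U$ has spin $3/2$. The helicity $\pm\frac32$
entries of $w$ determine $\rho_A$, while the helicity $\pm\frac12$ entries determine $\rho_B$, and (\ref{key})
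does not relate them.

There is still a bound at weak coupling, which needs no supersymmetry. Consider a 4 dimensional theory with a
semisimple gauge group, $\nu_v$ vectors, $\nu_s$ conformally coupled real scalars and $\nu_f$ Weyl fermions.
Suppose that no fermion is a gauge singlet, and that no one-loop gauge beta function is positive. After
reduction, the one-loop formula (\ref{oneloop}) gives
\be
r=32\,\frac BA=32\,\frac{2\nu_v+\nu_s/9}{2\nu_v+2\nu_f+\nu_s}\;.\label{rfree}
\ee
For each simple factor $G_k$, the condition on the beta function implies
$\sum_fT_k(R_f)\leq\frac{11}2C_k({\rm adj})$, where $T_k$ is the Dynkin index and $C_k$ the quadratic Casimir.
We use $T_k(R)\dim G_k=C_k(R)\dim R$ and sum over $k$, to get
\be
\sum_f\dim R_f\sum_k\frac{C_k(R_f)}{C_k({\rm adj})}\leq\frac{11}2\nu_v\;.
\ee
Every nontrivial irreducible representation of a simple group has $C(R)/C({\rm adj})\geq3/8$.\footnote{The
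minimum is $(N^2-1)/(2N^2)$ for $SU(N)$ and $(2l+1)/(4l+4)$ for $USp(2l)$. It is at least $1/2$ for $Spin(N)$
with $N\geq7$ and for the exceptional groups.} Hence $\nu_f\leq\frac{44}3\nu_v$. A ratio of sums is at least
the smaller of the two ratios, so (\ref{rfree}) gives
\be
r\geq\min\Big(\frac{32\,\nu_v}{\nu_v+\nu_f},\frac{32}9\Big)\geq\frac{96}{47}>2\;.
\ee

\section{Conclusions and discussion}

We have shown that the holographic cosmology obtained by reducing $\cN=4$ SYM has $r=16/3$ at every coupling.
The strong coupling match contemplated in \cite{BN} therefore does not exist, and no lattice calculation is needed
to see this. For other parents with extended superconformal symmetry, we obtained the relations (\ref{exactrho})
and (\ref{bound}). With the standard planar dictionary and the condition (\ref{minimal}), they give $r\geq16/9$.
The identities (\ref{BA}) and (\ref{AG}) are also exact statements about 3 dimensional maximal SYM, independent
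of cosmology. They could be used to test the restoration of supersymmetry on the lattice.

The results have definite limits. We have assumed the dictionary (\ref{holo}), and we have taken the truncation
to time-independent fields as the definition of the model. Corrections to that truncation in a time-dependent
background break supersymmetry, and we have not computed them. If (\ref{xi0}) is abandoned for a matrix close to
a multiple of the identity with $\tr\xi\neq1$, such as minimal coupling, then (\ref{anyxi}) gives no useful
bound. Without (\ref{minimal}), the bounds in the table are replaced by (\ref{schemefree}).

Among reductions of superconformal theories, the natural remaining candidates are those with 4 dimensional
$\cN=1$ parents, in a regime where the reduced theory is strongly coupled. Whether any of them fits the data is
an open question.

\appendix

\section{Comparison with weak and strong coupling calculations}

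Here we compare our results with independent calculations in the literature.

\emph{One loop.} For $\nu_A$ gauge fields, $\nu_\psi$ two-component complex fermions and $\nu_\Phi$ real scalars
in 3 dimensions, counting colors, one has \cite{MS2,KN,Afshordi1}
\be
A=\frac{q^3}{256}\,(\nu_A+2\nu_\psi+\nu_\Phi)\;,\qquad
B=\frac{q^3}{256}\Big(\nu_A+\sum_{M=1}^{\nu_\Phi}(1-8\xi_M)^2\Big)\;.\label{oneloop}
\ee
For maximal SYM, $(\nu_A,\nu_\psi,\nu_\Phi)=(1,4,7)$ per generator. The bracket in $A$ equals 16, and the one in
$B$ equals
\be
\cN_{(B)}=8-16\tr\xi+64\tr\xi^2\;.
\ee
So $r=2\cN_{(B)}$, which agrees with (\ref{family}) for $\tr\xi=1$, and gives $16/3$ for $\xi_0$.
A hypermultiplet has $(\nu_A,\nu_\psi,\nu_\Phi)=(0,2,4)$ and $\xi=\frac{D-2}{4(D-1)}$. This gives
$B/A=\frac12\big(\frac{D-3}{D-1}\big)^2$, saturating (\ref{bound}).

\emph{Two loops.} Write $4B=N^2q^3f_0\,(1-f_1g^2_{\rm eff}\ln g^2_{\rm eff}+\dots)$. For $\cN_\psi$ adjoint
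fermions and $\cN_\Phi$ adjoint scalars, equation (8) of \cite{Afshordi1} is
\be
f_1=-\frac{4}{3\pi^2\cN_{(B)}}\Big[\cN_\psi-2+2\cN_\Phi+\frac12\sum_M\mu^2_{MM}
-48\sum_M\xi_M^2\Big(2+\frac12\mu^2_{MM}\Big)\Big]\;,
\ee
where $\mu^2_{MM}$ is quadratic in the Yukawa couplings. The combination $2+\frac12\mu^2_{MM}$ is the
coefficient of the bubble integral in the one-loop Feynman gauge scalar propagator, see equation (4.11) of
\cite{CDS}. In maximal SYM this coefficient is $-2$ \cite{ESZ}, so $\mu^2_{MM}=-8$ in these Euclidean
conventions. With $\cN_\psi=4$ and $\cN_\Phi=7$ we get
\be
f_1=-\frac4{3\pi^2}\,\frac{96\tr\xi^2-12}{8-16\tr\xi+64\tr\xi^2}\;.
\ee
According to (\ref{family}), all the $B(\xi)$ with $\tr\xi=1$ are constant multiples of one function, so $f_1$
must be independent of $\xi$ on this family. Indeed, for $\tr\xi=1$ the last fraction equals $3/2$, and
$f_1=-2/\pi^2$.

\emph{Supergravity.} On a single-field background with scale factor $a\propto t^{1/\epsilon}$, the scalar and
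tensor modes obey the same equation, and $r=16\epsilon$. The D2-brane geometry corresponds to $\epsilon=1/7$
\cite{MS1,KST}. This gives $r=16/7$, which is the value (\ref{family}) for the $SO(7)$ invariant member of the
family, $\hat\xi=0$.

One can also reduce $AdS_{D+1}$ on $T^{D-3}$ \cite{KS}. The 4 dimensional Einstein frame metric is
$z^{1-D}(dz^2+d\vec x^2)$, which corresponds to $\epsilon=(D-3)/(D-1)$. This gives $r=16/3$ for $D=4$ and
$r=48/5$ for $D=6$, in agreement with (\ref{exactrho}) for the theory on a torus.

\end{document}
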